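# Path-integral replicas recover a teacher network from a near-minimal sample at any width

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-value quantum annealing trains replicas of a neural network that are joined in a ring by a finite elastic force. Its advantage in generalization has so far rested on experiments and on non-rigorous calculations. We prove such an advantage for the equilibrium distribution of the ring. Consider a generic two-layer teacher with an analytic activation and $K$ parameters, and a student of any larger width. Given $K+1$ samples, the generalization error of each replica tends to zero along an explicit schedule. No penalty and no knowledge of the teacher's width are used, and the number of replicas is linear in the size of the student. For tanh networks, no learner succeeds with fewer than $K$ samples. We extend the result to deep networks with an arbitrarily wide last hidden layer, and give polynomial bounds on the schedule for polynomial networks. In contrast, classical thermal sampling admits no width-independent sample size for exact recovery, even with optimally tuned temperature and weight decay.

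## Introduction

A large neural network can fit its training data in many ways, most of which predict poorly. A learning method must therefore choose among the global minima of the loss, and this choice determines how many samples it needs.

A widely used principle is to prefer wide minima. It motivates algorithms based on local entropy and coupled replicas [1,2]. Rigorous work usually measures width by the trace of the Hessian. Minimizers of this trace give exact recovery in low-rank matrix problems and quadratic networks [3]. They also have small error for homogeneous two-layer networks with Gaussian inputs and width comparable to the sample size [4]. In other settings they can fail to generalize [5]. Randomly sampled interpolating networks generalize when a narrow teacher exists, but the known bounds grow with the width of the student [6,7].

The best possible sample size is much smaller. Within a known analytic or algebraic family, a given member is determined by generic measurements once their number exceeds the dimension [8,9]. Exploiting this requires knowing the teacher's width or searching explicitly for the narrowest fit. For an overparameterized student, Zhang and co-workers identified the dimension of the teacher's tangent space as the "optimistic sample size" [10,11]. They proved recovery at this size for the model linearized at a true solution, and described global recovery as elusive [11]. Local recovery for two-layer networks is treated in [12].

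Quantum annealing (QA) [13] offers another way to choose among minima. A replica calculation for binary networks predicts that quantum fluctuations favor dense regions of solutions [14]. Ohzeki, Okada, Terabe and Taguchi [15] applied the path-integral representation to continuous weights and proposed keeping the fluctuation finite. In three small experiments they observed better test performance, and they reported that many Trotter slices were needed. Noisy descent on a discretized path integral has since been studied as an optimizer [16].

In the present study, we prove that the replicated distribution of [15] recovers the teacher globally with one sample more than the optimistic sample size. We also prove that classical thermal sampling cannot do so, and that the Trotter number must grow with the width. To our knowledge, this is the first global recovery guarantee at this sample size for a fluctuation-based or flatness-based learner of arbitrary width.

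The next section defines the model and states two lemmas. The section after it gives three theorems, and the last section discusses their scope. The longer proofs are in the Appendix.

## Methods

### Networks and data

The student is

$$
f_w(x)=\sum_{j=1}^m a_j\,g(x;u_j,\theta),\qquad x\in\mathbb R^d,\quad u_j\in\mathbb R^p,\quad \theta\in\mathbb R^{p_0}, \tag{1}
$$

where $p\ge1$ and $g$ is real-analytic on $\mathbb R^{d+p+p_0}$. We call $g(\cdot;u_j,\theta)$ a unit. The weights $w=(a,u,\theta)$ lie in $\Omega=[-R,R]^N$, with $N=m(p+1)+p_0$ and $R\ge3$.

The case $p_0=0$ includes two-layer networks with tanh, softplus or GELU activation. It also includes sums of deep analytic branches and sums of softmax attention heads with scalar output. The case $p_0>0$ includes ordinary deep networks with these activations: $m$ is the width of the last hidden layer, and $\theta$ collects the earlier layers.

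The teacher $f_*$ has the form (1) with $m_*\le m$ units. Its $K=m_*(p+1)+p_0$ weights $w_*$ lie in $[-R+1,R-1]$. "Almost every teacher" refers to Lebesgue measure on these weights. Let $\mathcal T$ be the space of functions spanned by the $K$ derivatives of $f_*$ with respect to its weights, and put

$$
r=\dim\mathcal T\le K .
$$

This is the model rank of [10,11]. Since (1) is linear in $a$, we have $f_*\in\mathcal T$.

The inputs $X=(x_1,\dots,x_n)$ are independent and identically distributed, and the labels are $y_i=f_*(x_i)$. The residual, its Jacobian and the loss are

$$
F(w)=n^{-1/2}\big(f_w(x_i)-y_i\big)_{i\le n},\qquad J(w)=DF(w),\qquad V(w)=\tfrac12|F(w)|^2 .
$$

The generalization error is $\mathcal E(w)=\mathbb E_x(f_w(x)-f_*(x))^2$. An interpolant is a zero of $F$, and the Hessian of $V$ at an interpolant is $J^{\mathsf T}J$.

We embed the teacher in the student by giving each surplus unit output weight zero and the inner weights of the first teacher unit. The resulting interpolant $w^\circ$ satisfies $\operatorname{rank}J(w^\circ)\le r$.

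### The replicated system and its schedule

The Suzuki–Trotter decomposition for a particle of mass $\rho$ in the potential $V$, at inverse temperature $\beta$, gives the distribution [15, Eq. (8)]

$$
P(w_1,\dots,w_M)\propto\prod_{k=1}^M\exp\Big(-\frac\beta M V(w_k)-\frac{M\rho}{2\beta}|w_k-w_{k-1}|^2\Big),\qquad w_0=w_M. \tag{2}
$$

We take it on $\Omega^M$. It is the equilibrium of the coupled Langevin dynamics of [15] in continuous time, with reflecting walls. The learner outputs $w_1$, and $\langle\cdot\rangle$ denotes the average under (2).

For $M=1$, Eq. (2) is the classical Gibbs distribution. Removing the fluctuation as in standard QA, by sending $\rho\to\infty$ at fixed $\beta$, also gives that distribution.

Two scales govern (2). The typical residual is $\epsilon=(M/\beta)^{1/2}$, and the typical distance between neighboring replicas is $\ell=(\beta/M\rho)^{1/2}$. We use the schedule

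$$
\beta=Mt^6,\quad \rho=t^{10},\qquad\text{so that}\qquad \epsilon=t^{-3},\quad \ell=t^{-2}. \tag{3}
$$

Let $L\ge1$ bound both the operator norm of $J$ and its Lipschitz constant on $\Omega$. For a given unit, $R$ and sample, $L$ grows at most linearly in $m$. We require

$$
M\ge10N,\qquad t\ge C_0(LRM)^5, \tag{4}
$$

where $C_0$ is a sufficiently large absolute constant.

### Selection of low-rank minima

The schedule ensures $\ell^2\ll\epsilon\ll\ell$. The first inequality allows $F$ to be linearized across the ring. The second means that each stiff direction of the loss costs a factor of about $\epsilon/\ell=1/t$ per replica. With enough replicas, this cost outweighs any difference in volume between minima.

The following lemma makes this precise. It uses a Gaussian fluctuation determinant of the kind familiar from effective classical potentials [17]. The minima need not form a manifold.

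**Lemma 1.** *Assume (3) and (4). Suppose that $w^\circ\in[-R+1,R-1]^N$ satisfies $|F(w^\circ)|\le t^{-3}$ and $\operatorname{rank}J(w^\circ)\le r$. With probability at least $1-1/t$ under (2),*

$$
|F(w_1)|\le t^{-2}\qquad\text{and}\qquad \Lambda(w_1)\le(2Lt)^r\sqrt t, \tag{5}
$$

*where $\Lambda=\det(I+t^2J^{\mathsf T}J/8)^{1/2}$.*

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $J$, padded with zeros. Let $S$ be the sum of the squared minors of $J$ of order $r+1$. Expanding the determinant gives $\Lambda^2\ge(t^2/8)^{r+1}S$ and $\Lambda\ge(t\sigma_{2r+1}/\sqrt8)^{2r+1}$. Hence (5) implies

$$
S(w_1)\le \frac{8(32L^2)^r}{t},\qquad \sigma_{2r+1}(w_1)\le4\sqrt{L/t}. \tag{6}
$$

### Low-rank minima reproduce the teacher

We consider three conditions on the sample size.

| Case | Condition | Sufficient sample size | Teachers covered |
|---|---|---|---|
| (a) | $p_0=0$ and $n>\max(r,p)$ | $K+1$ | almost every |
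| (b) | $n>r+p+p_0$ | $2K$ | almost every |
| (c) | $n\ge(r+1)(p+1)+p_0$ | $(K+1)(p+1)+p_0$ | every |

None of them involves $m$.

**Lemma 2.** *In each of the cases (a), (b) and (c), the following holds for Lebesgue-almost every $X$ and all $m\ge m_*$. Every interpolant $w$ with $\operatorname{rank}J(w)\le r$ satisfies $f_w=f_*$ on $\mathbb R^d$.*

Thus every incorrect global minimum has a strictly larger Hessian rank than the embedded teacher.

## Results

The first result is recovery at any width.

**Theorem 1.** *Let the inputs have a density with bounded support. In each of the cases (a), (b) and (c), the following holds with probability one over $X$. For every $m\ge m_*$ there are $C,\alpha>0$ such that, under (3) and (4),*

$$
\langle\mathcal E(w_1)\rangle\le C\,t^{-\alpha}.
$$

*The constants depend on the network, the teacher, the input distribution and $X$, but not on $M$ or $t$. The bound persists if the labels are perturbed by at most $t^{-3}$ in root mean square.*

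*Proof.* Let $F_0$ be the residual with unperturbed labels, and put $\Phi=|F_0|^2+S$. This function is analytic. So is $\mathcal E$, because the inputs are bounded. By Lemma 2, $\mathcal E$ vanishes at every zero of $\Phi$.

For two analytic functions related in this way on a compact cube, the Łojasiewicz inequality [18, Theorem 6.4] gives $\mathcal E\le C'\Phi^\alpha$ for some $\alpha\in(0,1]$. Lemma 1 applies to the embedded teacher. With probability at least $1-1/t$, Eqs. (5) and (6) give $|F_0(w_1)|\le2t^{-2}$ and $\Phi(w_1)\le C''/t$. The complementary event contributes at most $\max_\Omega\mathcal E/t$ to the average. ∎

The sample size in case (a) is within one of optimal whenever $r\ge p$. If $n$ is smaller than the generic value of $r$, any measurable learning rule recovers only a null set of teachers (see the Appendix). For two-layer tanh networks with biases, $r=K=m_*(d+2)$ generically [19]. For these networks, $K+1$ samples suffice for (2) at every width, while $K-1$ suffice for no learner.

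The second result gives explicit constants for polynomial networks. It needs no separation between the teacher's units and no condition on the input covariance. Below, $C_q$ denotes constants that depend only on $q$.

**Theorem 2.** *Let $g$ be a polynomial of total degree at most $q$, and let the inputs be Gaussian with any mean and covariance. Fix any teacher and suppose that $n\ge C_q(Kp+\log(1/\delta))$. With probability at least $1-\delta$ over $X$, the following holds for all $m\ge m_*$. Under (3) and (4), with probability at least $1-1/t$,*

$$
\mathcal E(w_1)\le \frac{C_qR^2m^2KL}{t}.
$$

*The same label perturbation as in Theorem 1 is allowed.*

With $M=10N$, error $\eta$ is therefore reached at values of $\beta$ and $\rho$ that are polynomial in $N$, $R$, $L$ and $1/\eta$.

*Proof.* Write $\|\cdot\|$ and $\|\cdot\|_X$ for the population and empirical $L^2$ norms. Let $\mathcal H$ consist of the linear combinations of $f_*$ and $2r+1$ units with a common $\theta$. This family has at most $8Kp$ parameters. We first compare the two norms on $\mathcal H$ by the small-ball method [20].

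Gaussian hypercontractivity gives $\mathbb Eh^4\le9^q\|h\|^4$ for $h\in\mathcal H$. By the Paley–Zygmund inequality, $h^2\ge\|h\|^2/4$ with probability at least $\frac9{16}9^{-q}$. The sets $\{x:h(x)^2\ge c\}$ are defined by one polynomial inequality of degree at most $2q+2$ in the parameters. Their VC dimension is therefore at most $C_qKp$ [21].

By uniform convergence, with probability at least $1-\delta$ all their empirical frequencies are within $9^{-q}/4$ of their probabilities. On this event,

$$
\|h\|\le C_q\|h\|_X\qquad\text{for all }h\in\mathcal H. \tag{7}
$$

Now let $w$ satisfy (5). The matrix $n^{-1/2}[g(x_i;u_j,\theta)]_{ij}$ consists of columns of $J$. By (6), its singular values after the first $2r$ are at most $4\sqrt{L/t}$.

Every matrix has at most $s$ columns whose span leaves a squared Frobenius residual no larger than $s+1$ times that of the best rank-$s$ approximation [22]. Take $s=2r$. Each unit is then a combination of the selected units plus a remainder $h_j\in\mathcal H$, with

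$$
\sum_j\|h_j\|_X^2\le16(2r+1)mL/t .
$$

Consequently $\zeta=\sum_j|a_j|\|h_j\|_X\le4Rm\sqrt{(2r+1)L/t}$.

The function $f_w-f_*-\sum_ja_jh_j$ belongs to $\mathcal H$ and has empirical norm at most $2t^{-2}+\zeta$. Applying (7) to it and to each $h_j$ gives $\|f_w-f_*\|\le C_q(2t^{-2}+2\zeta)$. Squaring proves the claim. ∎

The third result shows that no fixed number of replicas works at all widths. Its case $M=1$ covers classical thermal sampling and the endpoint of standard QA at any positive temperature.

**Theorem 3.** *Let $p_0=0$, let the units span an infinite-dimensional space, and let the inputs have a density with bounded support. Fix $n$, $M$ and $m_*$. There is $m_0$ such that the following hold for all $m\ge m_0$ and almost every $X$.*

*(i) For every teacher, $\inf_{\beta,\rho>0}\langle\mathcal E(w_1)\rangle>0$.*

*(ii) Let $g(x;u)=\tanh(v\cdot x+b)$ with $u=(v,b)$, and let $m_*=2$. Let $\mathcal R$ be any continuous penalty on $\Omega$, possibly depending on $X$, whose minimizers all have $a=0$. Multiply (2) by $\exp(-\lambda\sum_k\mathcal R(w_k))$. Fix $\bar u=(\bar v,\bar b)\in(-R+1,R-1)^p$ with $\bar v\ne0$. Then every teacher $(a_1^*,u_1^*,a_2^*,u_2^*)$ sufficiently close to $(1,\bar u,-1,\bar u)$, with $u_1^*\ne u_2^*$, satisfies*

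$$
\inf_{\beta,\rho>0,\ \lambda\ge0}\langle\mathcal E(w_1)\rangle>0 .
$$

Part (ii) covers weight decay and $\sum_i|w_i|^\gamma$ for every $\gamma>0$. It also covers the trace and the largest eigenvalue of $J^{\mathsf T}J$, because $J(0)=0$ and $J\ne0$ whenever $a\ne0$. Each of these penalties fails on a nonempty open set of teachers, however large the fixed sample size is. By Theorem 1, the unpenalized ring with $M=10N$ recovers almost every two-unit teacher from $2d+5$ samples.

## Discussion

The theorems give a precise form to two observations of [15]. A finite fluctuation can generalize better than a vanishing one: for a wide student, the error tends to zero along (3), but stays bounded away from zero if $\rho\to\infty$ is taken first. Many Trotter slices are also necessary, since no fixed $M$ suffices at all widths. We have not determined whether the linear growth $M=10N$ is needed.

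The relevant notion of a wide minimum turns out to be the number of stiff directions, rather than the size of the curvature. This matters when two teacher units nearly cancel. A continuous penalty then prefers to fit the small labels with small, incorrect weights, whereas the rank still distinguishes the teacher.

The noise in the Langevin dynamics is essential to this selection. Without it, every ring collapsed onto any interpolant minimizes the energy in (2). The experiments of [15] replaced this noise by minibatch fluctuations and used Adam and ReLU units. Our theorems do not cover that implementation.

The results have further limits:

- They concern equilibrium, and we give no bound on the time needed to reach it.
- They use a finite Trotter number, where (2) need not approximate the quantum Gibbs state. They imply no advantage for quantum hardware.
- They assume a realizable teacher and nearly noiseless labels, and the constants in Theorems 1 and 3 are not explicit.
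- The sample size is independent of $m$, but it does count the shared weights $\theta$. The bounds of [6,7] grow with the width but cover ReLU networks that are overparameterized in every layer.

Bounding the equilibration time and treating a fixed level of label noise are the natural next problems.

## Appendix

### Gaussian fluctuations of the ring

We prove Lemma 1. Write $w_k=w+\ell\xi_k$ with $\xi_1=0$. After normalization, the elastic factor in (2) makes $(\xi_2,\dots,\xi_M)$ a centered Gaussian vector with covariance $A^{-1}\otimes I_N$. Here $A$ is the tridiagonal matrix of order $M-1$ with diagonal entries $2$ and adjacent entries $-1$. It satisfies

$$
0\prec A\preceq4I,\qquad \det A=M,\qquad (A^{-1})_{kk}\le M/4 .
$$

The density of $w_1$ is proportional to

$$
W(w)=\mathbb E_\xi\prod_{k=1}^M\mathbf 1_\Omega(w+\ell\xi_k)\,e^{-|F(w+\ell\xi_k)|^2/2\epsilon^2}.
$$

Let $\mathcal G$ be the event $\max_k|\xi_k|^2\le t/L$. A union bound over coordinates gives

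$$
\pi_0:=\Pr(\mathcal G^c)\le2MN\,e^{-2t/(LMN)} .
$$

On $\mathcal G$, linearizing $F$ over a displacement $\ell\xi_k$ inside $\Omega$ incurs an error of at most $L\ell^2|\xi_k|^2/2\le\epsilon/2$.

For a vector $z$ and a matrix $B$ with singular values $s_i$, completing the square gives

$$
\mathbb E_\xi\exp\Big(-\frac12\sum_{k\ge2}|z+B\xi_k|^2\Big)\le\prod_i\det(I+s_i^2A^{-1})^{-1/2}, \tag{8}
$$

with equality when $z=0$.

*Upper bound on $W$.* On $\mathcal G$ and inside $\Omega$,

$$
|F(w+\ell\xi_k)|^2\ge\tfrac12|F(w)+\ell J(w)\xi_k|^2-\epsilon^2/4 .
$$

Apply (8) with $B=tJ(w)/\sqrt2$ and use $A^{-1}\succeq I/4$. This gives the first of the bounds

$$
W(w)\le e^{M/8}\Lambda(w)^{-(M-1)}+\pi_0,\qquad W(w)\le e^{-|F(w)|^2/2\epsilon^2}. \tag{9}
$$

The second comes from the factor $k=1$.

*Lower bound on $W$.* Let $|w-w^\circ|\le\epsilon/L$. On $\mathcal G$, all the points $w+\ell\xi_k$ and $w^\circ+\ell\xi_k$ lie in $\Omega$, and

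$$
|F(w+\ell\xi_k)|\le|F(w^\circ+\ell\xi_k)|+\epsilon\le\ell|J(w^\circ)\xi_k|+5\epsilon/2 .
$$

Hence $|F(w+\ell\xi_k)|^2/2\epsilon^2\le t^2|J(w^\circ)\xi_k|^2+7$.

Use (8) with $z=0$ and $B=\sqrt2\,tJ(w^\circ)$. At most $r$ singular values are nonzero, and each satisfies

$$
\det(I+s_i^2A^{-1})=\det(A+s_i^2I)/M\le(4+2L^2t^2)^{M-1}\le(2Lt)^{2(M-1)} .
$$

Therefore $W(w)\ge e^{-7M}(Q-\pi_0)$, where $Q=(2Lt)^{-r(M-1)}$.

*Comparison.* Put $H=2e^{7M}(2RL\sqrt N\,t^3)^N$. Since $R,L,M\le t$ and $r\le N$, we have $\log(H/Q)\le C_1M^2\log t$ for an absolute constant $C_1$. Condition (4) and $\log t\le5t^{1/5}$ give

$$
\frac{t}{LM^2}\ge\frac{C_0^{4/5}}5\,M^2\log t .
$$

For large $C_0$, it follows that

$$
\frac HQ\big(\pi_0+e^{-t^2/2}\big)\le\frac1{2t}.
$$

In particular, $\pi_0\le Q/2$. The ball $|w-w^\circ|\le\epsilon/L$ contains a cube of side $\epsilon/(L\sqrt N)$, so $\int_\Omega W\ge(2R)^NQ/H$.

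Wherever (5) fails, Eq. (9) gives $W\le e^{M/8}Qt^{-(M-1)/2}+\pi_0+e^{-t^2/2}$. The failure probability is thus at most

$$
2e^{8M}(2RL\sqrt N)^N\,t^{3N-(M-1)/2}+\frac1{2t}.
$$

Since $M\ge10N\ge20$, the exponent of $t$ is at most $-1-M/8$. The first term is then at most $2t^{-1}[e^8(2RL\sqrt N)^{1/10}t^{-1/8}]^M$, which is below $1/(2t)$ by (4). ∎

### Interpolants of generic samples

We use three standard facts in the style of [8]. They rest on the stratification of a real-analytic set into countably many smooth submanifolds [18].

**Fact A.** *Let $\mathcal A\subset\mathbb R^{D_1}\times\mathbb R^{D_2}$ be the intersection of an open set with the common zeros of finitely many analytic functions. If its projection to $\mathbb R^{D_1}$ is not null, then $\mathcal A$ contains the graph of a smooth map on a nonempty open subset of $\mathbb R^{D_1}$.*

Indeed, some stratum has a non-null image. By Sard's theorem, the projection is a submersion at some point of that stratum, so it has a local section.

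**Fact B.** *Let $h(x;z)$ be analytic, and let $z(X)$ be smooth on a nonempty open subset of $\mathbb R^{nd}$. Suppose that each $h(\cdot;z(X))$ is a nonzero function vanishing at $x_1,\dots,x_n$. Then $Dz$ has rank at least $n$ somewhere.*

Near a point of maximal rank $\nu$, a level set of $z$ is a manifold of dimension $nd-\nu$. It lies in $Z^n$, where $Z$ is the zero set of one nonzero analytic function. Since $\dim Z\le d-1$, we get $nd-\nu\le n(d-1)$.

The condition $h(\cdot;z)\not\equiv0$ is open in $z$, so Facts A and B together give the third fact.

**Fact C.** *In an analytic family with fewer than $n$ parameters, for almost every $X$, every member that vanishes on $X$ vanishes identically.*

We now prove Lemma 2. It suffices to treat one width, since there are countably many.

*Case (c).* The sample vectors of the units are proportional to columns of $J(w)$, so at most $r$ of them span the rest. Each unit therefore differs from a combination of these selected units by a function that vanishes on $X$. Such differences form a family with $r(p+1)+p+p_0<n$ parameters, and by Fact C they vanish identically.

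Thus $f_w$ is a combination of at most $r$ units. The difference $f_w-f_*$ then belongs to a family with $r(p+1)+p_0<n$ parameters, and Fact C gives $f_w=f_*$.

*A common step for (a) and (b).* This step is modeled on Terracini's lemma, and case (a) is an analogue of the study of tangency loci in [23]. Let $J_*$ be the Jacobian of $n^{-1/2}(f_*(x_i))_i$ with respect to $w_*$. We claim that, for almost every $(w_*,X)$, every interpolant satisfies

$$
\operatorname{range}J_*\subset\operatorname{range}J(w). \tag{10}
$$

For each integer $\nu$, consider the triples $(w_*,X,w)$ with

$$
F=0,\qquad \operatorname{rank}J\le\nu,\qquad \operatorname{rank}[J,J_*]>\nu .
$$

The first two conditions are analytic equations and the last is open. If the projection to $(w_*,X)$ were not null, Fact A would give a smooth choice $w(w_*,X)$. Differentiating $F=0$ with respect to $w_*$ would yield $J\,\partial w/\partial w_*=J_*$, contradicting the rank conditions. This proves (10). By Fubini's theorem, we may fix a teacher for which (10) holds for almost every $X$.

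Call $X$ *general* if no nonzero element of $\mathcal T$ vanishes at $r$ of its points. This condition is open. It holds almost everywhere, because the evaluation determinant of a basis of $\mathcal T$ is a nonzero analytic function.

For general $X$, the space $\mathcal T_X=\operatorname{range}J_*$ of sample vectors of $\mathcal T$ has dimension $r$. An interpolant of rank at most $r$ therefore has $\operatorname{range}J(w)=\mathcal T_X$. For each unit with $a_j\ne0$, this has two consequences:

1. The unit agrees on $X$ with some $\tau_j\in\mathcal T$.
2. The sample vectors of its derivatives with respect to $u_j$ lie in $\mathcal T_X$.

It suffices to show that each such unit equals $\tau_j$ everywhere. Then $f_w-f_*$ belongs to $\mathcal T$ and vanishes on $X$, so it is zero.

*Case (b).* The family $g(\cdot;u,\theta)-\tau$ with $\tau\in\mathcal T$ has $p+p_0+r<n$ parameters. Fact C gives the required equality.

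*Case (a).* Let $\mathcal A$ consist of the triples $(X,u,\tau)$ such that $X$ is general, $h=g(\cdot;u)-\tau$ is nonzero and vanishes on $X$, and the sample vectors of $\partial_ug(\cdot;u)$ lie in $\mathcal T_X$. For general $X$, the last condition is the vanishing of minors of order $r+1$, so Fact A applies.

Suppose that the projection of $\mathcal A$ to $X$ is not null, and take a smooth section $(u(X),\tau(X))$. For a direction $\dot X$, put

$$
\dot h=\partial_ug\cdot\dot u-\dot\tau .
$$

The sample vector of $\dot h$ lies in $\mathcal T_X$.

If $\dot X$ moves only $x_i$, differentiating $h(x_{i'})=0$ gives $\dot h(x_{i'})=0$ for all $i'\ne i$. A vector of $\mathcal T_X$ with $n-1\ge r$ zero entries is zero, so $\dot h$ vanishes on all of $X$. By linearity, this holds for every direction $\dot X$.

In particular, $\dot u=0$ forces $\dot\tau$ to vanish on $X$, and hence $\dot\tau=0$. The map $X\mapsto(u,\tau)$ therefore has rank at most $p<n$ everywhere. This contradicts Fact B. The projection of $\mathcal A$ is thus null, which proves Lemma 2. ∎

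*Necessity of $r$ samples.* Fix $X$ with $n$ below the generic value of $r$. Almost every teacher has a neighborhood on which the label map $w_*\mapsto y$ has constant rank $\nu\le n<r$. Since $\dim\mathcal T>\nu$, there is an input $x_0$ such that appending $f_*(x_0)$ to the labels raises this rank.

Then $f_*(x_0)$ and $\nu$ of the labels form part of a local coordinate system, and those $\nu$ labels determine the others. A measurable rule predicts $f_*(x_0)$ as a function of $y$. It is therefore correct only on a graph in these coordinates, which is a null set.

### Failure with a fixed number of replicas

We prove Theorem 3. The constants $c,C>0$ below are independent of $\beta$, $\rho$, $\lambda$ and $\eta$. Replacing $\epsilon$ or $\ell$ by its minimum with $1$ changes the density on $\Omega^M$ by a bounded factor. We may therefore assume $\epsilon,\ell\le1$. Put

$$
U=\epsilon^n\big[\ell^{N-n}\min(\epsilon,\ell)^n\big]^{M-1}.
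$$

*An integrability estimate.* Since there are $n+1$ independent units, $\Delta=\det[g(x_i;u_j)]_{i,j=0}^n$ is a nonzero analytic function of all its arguments. A nonzero analytic function has an integrable negative power on any given compact set [24]. Choose $\kappa>0$ so that $|\Delta|^{-\kappa}$ is integrable when the inputs range over a ball containing their support and the weights over $[-R,R]$. By Fubini's theorem, for almost every $X$ there is $x_0$ with $\int|\Delta|^{-\kappa}du<\infty$.

Let $G(u)=[g(x_i;u_j)]_{0\le i\le n,\,1\le j\le m}$ and $s(u)=\min(1,\sigma_{n+1}(G(u)))$. Set

$$
n_B=\lceil M(n+1)/\kappa\rceil,\qquad m_0=m_*+n_B(n+1).
$$

For $m\ge m_0$, the matrix $G$ contains $n_B$ disjoint square blocks, with determinants $\Delta_1,\dots,\Delta_{n_B}$. Its entries are bounded, so $s\ge c\max_j|\Delta_j|\ge c\prod_j|\Delta_j|^{1/n_B}$. The blocks involve separate variables, and hence

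$$
\int s(u)^{-M(n+1)}\,du<\infty. \tag{11}
$$

*The weight of accurate predictions.* We bound the unnormalized mass in (2) of the event

$$
E_\eta=\{|f_{w_1}(x_0)-f_*(x_0)|\le\eta\}.
$$

Write $w_k=(a^{(k)},u^{(k)})$ and discard the spring that closes the ring. With the inner weights fixed, $F$ is affine in the output weights. Integrate $a^{(M)},\dots,a^{(2)}$ in this order over $\mathbb R^m$. The $k$th Gaussian integral is at most

$$
C\ell^m\big(1+c\,\ell^2s(u^{(k)})^2/\epsilon^2\big)^{-n/2}\le C\,\ell^{m-n}\min(\epsilon,\ell)^n\,s(u^{(k)})^{-n}.
$$

The image of Lebesgue measure on $[-R,R]^m$ under $a\mapsto Ga$ has density at most $Cs^{-(n+1)}$. The integral over $a^{(1)}$ on $E_\eta$ is therefore at most $C\eta\,\epsilon^ns(u^{(1)})^{-(n+1)}$.

The product of all these powers of $s$ is at most $M^{-1}\sum_ks(u^{(k)})^{-M(n+1)}$. In each summand, the other $M-1$ inner-weight vectors are integrated against the open Gaussian chain, giving $C\ell^{mp(M-1)}$. By (11), the mass of $E_\eta$ is at most $C\eta U$.

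*The normalization.* Suppose that $w^\sharp$ is an interior interpolant with $\operatorname{rank}J(w^\sharp)=n$. Near $w^\sharp$, complete $F$ to smooth coordinates $(F,z)$ centered there. Consider the configurations with $|F(w_1)|\le c\epsilon$ and $|z_1|\le c$ that satisfy, for $k\ge2$,

$$
|F(w_k)-F(w_1)|\le c\min(\epsilon,\ell),\qquad |z_k-z_1|\le c\ell .
$$

Their volume is at least a constant times $U$, and the exponent in (2) is bounded on them. Configurations within any fixed neighborhood of $w^\sharp$ therefore carry mass at least $cU$.

*Part (i).* Take $w^\sharp$ to be the teacher together with surplus units that have zero output weights and generic inner weights. Since $\Delta\ne0$ for almost every $u$, its Jacobian has rank $n$. Thus $P(E_\eta)\le C\eta$.

Choose $\eta$ with $C\eta\le1/2$. By analyticity, $\mathcal E(w)=0$ implies $f_w(x_0)=f_*(x_0)$. Compactness then gives $\eta'>0$ such that $\mathcal E(w_1)\le\eta'$ implies $E_\eta$. Hence $\langle\mathcal E(w_1)\rangle\ge\eta'/2$.

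*Part (ii).* Let $\mathcal R_1=\min\{\mathcal R(w):\|a\|_1\ge1\}$, which exceeds $\min\mathcal R$. Near a minimizer of $\mathcal R$, choose an interior point with $a=0$, $s(u)>0$ and $\mathcal R<\mathcal R_1$.

As the teacher approaches $(1,\bar u,-1,\bar u)$, its labels tend to zero. A small change of $a$ at the chosen point then gives an interior interpolant $w^\sharp$ of rank $n$, with $\mathcal R<\mathcal R_1$ on a neighborhood. The penalized normalization is therefore at least $cUe^{-\lambda M\mathcal R_1}$.

Nonconstant tanh units that are distinct up to sign are linearly independent, together with the constant function [25]. Every exact representation of the teacher thus has $\|a\|_1\ge|a_1^*|+|a_2^*|>1$. Given $\eta$, compactness provides $\eta'>0$ such that $\mathcal E(w)\le\eta'$ implies both $\|a\|_1\ge1$ and $|f_w(x_0)-f_*(x_0)|\le\eta$.

The event that all replicas have error at most $\eta'$ then has penalized mass at most $C\eta Ue^{-\lambda M\mathcal R_1}$. For small $\eta$, its probability is at most $1/2$, uniformly in $\beta$, $\rho$ and $\lambda$. By cyclic symmetry, $\langle\mathcal E(w_1)\rangle\ge\eta'/(2M)$. ∎
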